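\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\T{\mathcal T}
\def\L{\mathcal L}
\def\RR{\mathbb R}
\def\HH{\mathbb H}
\def\np{{\nu^+}}
\def\nm{{\nu^-}}
\def\ep{\epsilon}
\def\Teich{Teichm\"uller }
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\begin{document}
\title{Lines of minima are uniformly almost geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu^+$ and $\nu^-$ be measured laminations which fill up a surface of finite type, and let $\L_t$ minimize $e^tl_\np+e^{-t}l_\nm$ on \Teich space. Choi, Rafi and Series showed that $t\mapsto\L_t$ is a quasi-geodesic, with constants depending on the surface. We prove that the \Teich distance from $\L_a$ to $\L_b$ equals $|b-a|$ up to an additive error, and that the path is also bi-Lipschitz. In both statements the constants are absolute: they do not depend on the laminations, the genus or the number of punctures.
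\end{abstract}
\maketitle

\section{Introduction}

Let $S$ be a hyperbolizable surface of finite type and let $d_\T$ be the \Teich metric on its \Teich space $\T(S)$. If two measured laminations $\np,\nm$ fill up $S$, then by a theorem of Kerckhoff~\cite{K92} the function $e^tl_\np+e^{-t}l_\nm$ has a unique minimum $\L_t\in\T(S)$. The path $t\mapsto\L_t$ is the \emph{line of minima} of $\nu^\pm$. Such paths arise as limits of quasifuchsian groups whose bending tends to zero, see~\cite{Se}. Choi, Rafi and Series~\cite{CRS2} proved that they are quasi-geodesics. For $a<b$, their argument gives
$$\tfrac14(b-a)-C(S)\le d_\T(\L_a,\L_b)\le 3(b-a)+C(S),$$
where $C(S)$ depends on the topology of $S$. Our main result is the following.

\begin{introthm}\label{thm:A}
There are absolute constants $c\ge1$ and $C>0$ such that for every $S$, every filling pair $\nu^\pm$ and all $a<b$,
\begin{gather}
b-a-1\ \le\ d_\T(\L_a,\L_b)\ \le\ b-a+C, \label{eq:A1}\\
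(b-a)/c\ \le\ d_\T(\L_a,\L_b)\ \le\ c\,(b-a). \label{eq:A2}
\end{gather}
\end{introthm}

Thus one may dispense with either the multiplicative or the additive constant, and the one that remains is independent of the surface. One cannot dispense with both: an example in Section~\ref{sec:main} shows that necessarily $C\ge\log(\pi/2)$. We do not determine the best values of $c$ and $C$.

The proof in~\cite{CRS2} rests on the comparison, made in~\cite{CRS1}, of $\L_t$ with the \Teich geodesic defined by $\nu^\pm$. On the once-punctured torus and the four-times-punctured sphere the two paths stay a bounded distance apart, which gives~\eqref{eq:A1} for these surfaces with unspecified additive constants. In general the paths can be arbitrarily far apart. Moreover, the comparison uses the thick-thin decomposition and Minsky's product regions theorem, which bring in constants depending on $S$. We use none of these tools, and work instead in the universal cover with the equation satisfied by a minimum.

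The upper bounds come from a more general statement. Regard a finite sum $\mu$ of measured laminations as a measure on the space of geodesics. If $\mu$ fills, write $\L(\mu)$ for the minimum of its length.

\begin{introthm}\label{thm:B}
There are absolute constants $c,C$ such that if $\mu,\mu'$ are filling sums of measured laminations and $e^{-s}\mu\le\mu'\le e^s\mu$, then
$$d_\T(\L(\mu),\L(\mu'))\le\min\{s+C,\ cs\}.$$
\end{introthm}

This applies, for instance, to the simplices of minima of D\'iaz and Series~\cite{DS}. The map $\mu\mapsto\L(\mu)$ was extended to filling geodesic currents by Hensel and Sapir~\cite{HS}, who showed that it is continuous and proper. Sapir~\cite{Sa} compared lengths on $\L(\mu)$ with intersection numbers with $\mu$.

\bigskip

There are three ingredients in the proofs. Each involves a function $w_\mu$ on the surface, whose value at a point counts the leaves of $\mu$ with a weight comparable to $e^{-2\,\mathrm{distance}}$. It is comparable to the weight $\mathbb P_\mu$ which Wolpert~\cite{W08} used to bound the Hessian of length. At a point of a line of minima it can be interpreted as the width of the convex core of a co-Minkowski manifold, see~\cite{BF} for this geometry, although we shall not need this.

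The first ingredient is that the extremal length of a lamination is comparable, with absolute constants, to the square of the Weil--Petersson norm of the gradient of its length. Together with Riera's formula~\cite{Ri}, this leads to the lower bounds. The idea of bounding two opposite gradients by the crossing terms in Riera's formula was used on the punctured torus by Bridgeman and Bromberg~\cite{BB}.

The second is that at a minimum, $w_\mu$ can be recovered from the leaves which cross any one geodesic. This allows us to compare the functions $w_\mu$ and $w_{\mu'}$ on two different minima. Using them as the weights in Schur's test, we obtain the bound $s+C$.

The third is an energy identity for the linearization of the equation for a minimum. It bounds the speed of a minimum and gives the bound $cs$.

\bigskip

Section~\ref{sec:background} collects background material. The first ingredient is the subject of Section~\ref{sec:gradient}, the second of Sections~\ref{sec:minimum} and~\ref{sec:compare}, and the third of Section~\ref{sec:speed}. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:main}.

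\section{Background}\label{sec:background}

\subsection*{Notation}
We write $f\prec g$ if $f\le Kg$ for an \emph{absolute} constant $K$, and $f\asymp g$ if $f\prec g\prec f$. Constants implied by $O(\cdot)$ may depend on all the data. They serve only to justify convergence.

Points of $\T(S)$ are complete hyperbolic surfaces of finite area, and $d_\T$ is half the logarithm of the least dilatation. For $Z\in\T(S)$, the universal cover is $\tilde Z$. Integrals over geodesics are taken with respect to arc length, and $\|\cdot\|_2$ is the norm in $L^2(Z,dA)$. The markings identify the circles at infinity of all the covers $\tilde Z$, and hence also their spaces of geodesics.

\subsection*{Sums of laminations}
Measured laminations have compact support in $S$. A finite sum $\mu=\sum\nu_j$ of measured laminations is a $\pi_1(S)$-invariant measure on the space of geodesics. It \emph{fills} if $\sum i(\nu_j,\eta)>0$ for every nonzero measured lamination $\eta$.

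The length $l_\nu$ of a measured lamination is real analytic on $\T(S)$, and its derivatives depend continuously on $\nu$~\cite{K85}. Its Weil--Petersson Hessian is positive definite~\cite{W08}. If $\mu$ fills, then $l_\mu=\sum l_{\nu_j}$ is proper~\cite{K92}, and so has a unique critical point $\L(\mu)$.

Identify $\tilde Z$ with the unit disk. Gardiner's formula~\cite{Ga}, see also~\cite{W08}, states that $dl_\mu(\beta)=\frac2\pi\operatorname{Re}\int_Z\beta\,\Theta_\mu$ for a Beltrami differential $\beta$, where
\begin{equation}\label{eq:theta}
\Theta_\mu=\int\frac{(e^{ip}-e^{iq})^2}{(z-e^{ip})^2(z-e^{iq})^2}\,d\mu(\ell)\;dz^2
\end{equation}
and $e^{ip},e^{iq}$ are the endpoints of $\ell$. In particular $\Theta_\mu\equiv0$ on $\L(\mu)$.

\subsection*{Extremal length}
Extremal length extends continuously to measured laminations, and is homogeneous of degree two. We have
\begin{gather}
d_\T(X,Y)=\frac12\log\sup_\gamma\frac{\Ext_Y(\gamma)}{\Ext_X(\gamma)},\label{eq:kerckhoff}\\
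\Ext_Z(\nu)=\sup_\gamma\frac{i(\nu,\gamma)^2}{\Ext_Z(\gamma)},\label{eq:duality}
\end{gather}
see~\cite{K80} and~\cite{GM,Mi} respectively. The suprema may be taken over simple closed curves or over nonzero measured laminations.

\subsection*{Riera's formula}
Let $\nabla$ denote the Weil--Petersson gradient and set $R(u)=u\log\left|\frac{u+1}{u-1}\right|-2$.

\begin{theorem}[Riera \cite{Ri}, see also \cite{W08}]\label{thm:riera}
For simple closed geodesics $\gamma,\delta$ on a surface of finite area,
$$\langle\nabla l_\gamma,\nabla l_\delta\rangle=\frac2\pi\Big(\mathbf 1_{\gamma=\delta}\,l_\gamma+\sum R(u)\Big).$$
The sum is over the $\pi_1(S)$-orbits of ordered pairs consisting of a lift of $\gamma$ and a different lift of $\delta$. Here $u$ is the cosine of the angle between the lifts if they cross, and otherwise the hyperbolic cosine of their distance.
\end{theorem}

The $i(\gamma,\delta)$ crossing terms are at least $-2$ and the other terms are positive. Since weighted simple closed curves are dense, any two measured laminations satisfy
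\begin{equation}\label{eq:cross}
\langle\nabla l_\nu,\nabla l_\eta\rangle\ge-\frac4\pi\,i(\nu,\eta).
\end{equation}

\subsection*{Visual angles and the function $w_\mu$}
Let $\lambda_z$ be the visual probability measure at $z\in\tilde Z$. For every arc $J$ at infinity,
\begin{equation}\label{eq:visual}
\lambda_{z'}(J)\le e^{d(z,z')}\lambda_z(J),\qquad|\lambda_z(J)-\lambda_{z'}(J)|\le d(z,z')/\pi .
\end{equation}
A geodesic $\ell$ at distance $d$ from $z$ subtends an angle $2\theta\le\pi$ at $z$, where $\cot\theta=\sinh d$. We write $\theta=\theta_z(\ell)$, so that the smaller of the two arcs bounded by $\ell$ has $\lambda_z$-measure $\theta/\pi$. Define
$$G(d)=1-\theta\cot\theta,\qquad w_\mu(z)=\frac1\pi\int G(d(z,\ell))\,d\mu(\ell).$$
Since $G\asymp\theta^2\asymp e^{-2d}$, we have
\begin{equation}\label{eq:harnack}
w_\mu(z)\asymp\int\theta_z^2\,d\mu,\qquad w_\mu(z')\prec e^{2d(z,z')}w_\mu(z).
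\end{equation}

By compactness of the support, the leaves meeting a unit ball have measure $O(1)$. The leaves with $\theta_z\asymp2^{-j}$ can be met by $O(2^j)$ unit balls, and those among them whose smaller arc contains a given point $\xi$ can be met by $O(1)$ unit balls. Hence
\begin{equation}\label{eq:converge}
\int\theta_z^k\,d\mu<\infty\quad(k>1),\qquad\int_{\xi\in\text{smaller arc}}\theta_z^k\,d\mu<\infty\quad(k>0).
\end{equation}
The second integral converges uniformly in $\xi$. Also, $w_\mu$ descends to a bounded positive function on $Z$.

\section{The gradient estimates}\label{sec:gradient}

Throughout this section $\gamma$ is a simple closed geodesic on an arbitrary $Z\in\T(S)$.

\begin{lemma}\label{lem:bump}
Let $\psi\ge0$ be a Borel function with $\int_\RR\psi(|r|)\,dr=1$, and let $\rho(z)=\sum_\ell\psi(d(z,\ell))$, summed over the lifts of $\gamma$. Then $\Ext_Z(\gamma)\le\|\rho\|_2^2$.
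\end{lemma}
\begin{proof}
Let $\tilde\delta$ be a lift of any rectifiable representative of a simple closed curve $\delta$. The lifts $\ell$ which separate the endpoints of $\tilde\delta$ fall into $i(\gamma,\delta)$ orbits under its stabilizer. The signed distance to such an $\ell$ is $1$-Lipschitz and takes all real values on $\tilde\delta$, so the integral of $\psi(d(\cdot,\ell))$ along $\tilde\delta$ is at least $1$. The representative therefore has $\rho$-length at least $i(\gamma,\delta)$. Thus $i(\gamma,\delta)^2\le\Ext_Z(\delta)\|\rho\|_2^2$, and we apply~\eqref{eq:duality}.
\end{proof}

\begin{proposition}\label{prop:ext}
We have $\Ext_Z(\gamma)\asymp\|w_\gamma\|_2^2\asymp\|\nabla l_\gamma\|^2$. Moreover, every measured lamination $\nu$ satisfies
\begin{equation}\label{eq:extgrad}
\Ext_Z(\nu)\le\frac{\pi^2}{4(\pi-2)^2}\,\|\nabla l_\nu\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
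Write $w=w_\gamma$. As a function of $d$, the angle satisfies $\theta'=-1/\cosh d$. It follows that
$$G''+G'\tanh d=2G,\qquad G'(0)=-\pi/2,\qquad(\theta\cosh d)'=-G .$$
The last identity gives $\int_\RR G(|r|)\,dr=\pi-2$, so by Lemma~\ref{lem:bump}
\begin{equation}\label{eq:e1}
\Ext_Z(\gamma)\le\frac{\pi^2}{(\pi-2)^2}\|w\|_2^2 .
\end{equation}
The first two identities say that $(2-\Delta)w$ is arc length measure on $\gamma$. Since $w$ is bounded and Lipschitz, and $Z$ is complete of finite area, we may integrate by parts to get
\begin{equation}\label{eq:e2}
2\|w\|_2^2\le\int_\gamma w .
\end{equation}

Next let $\ell,\ell'$ be geodesics at distance $D>0$. Along $\ell'$ we have $\sinh d(\cdot,\ell)=\sinh D\cosh r$, where $r$ is arc length. Write $G(d)=\int_0^1y^2(y^2+\sinh^2d)^{-1}dy$, substitute $\tau=y\tanh r$, and integrate first in $y$. This gives
$$\int_{\ell'}G(d(\cdot,\ell))=\frac12\int_{-1}^1\log\frac{\cosh^2D-\tau^2}{\sinh^2D}\,d\tau=R(\cosh D).$$
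Since $G(0)=1$, Theorem~\ref{thm:riera} becomes
\begin{equation}\label{eq:e3}
\|\nabla l_\gamma\|^2=2\int_\gamma w .
\end{equation}
Equations~\eqref{eq:e1}--\eqref{eq:e3} prove~\eqref{eq:extgrad} for curves, and hence for laminations by continuity.

It remains to show that $\int_\gamma w\prec\Ext_Z(\gamma)$. Define $\rho>0$ by
$$\rho(z)^2=\int_{\tilde Z}e^{-2d(z,z')}w(z')^2\,dA(z').$$
Then $\log\rho$ is $1$-Lipschitz, $w\prec\rho$ by~\eqref{eq:harnack}, and $\|\rho\|_2\prec\|w\|_2$ because $e^{-2d}$ is integrable on $\HH^2$. At distance $r$ from the core of the annular cover of $\gamma$, the nearest point projection divides lengths by at least $\cosh r$ and multiplies $\rho$ by at most $e^r$. So every curve homotopic to $\gamma$ has $\rho$-length at least $\frac12\int_\gamma\rho$. Using~\eqref{eq:e2},
$$\int_\gamma w\ \prec\ \Big(\int_\gamma w\Big)^2\Big/\|w\|_2^2\ \prec\ \Ext_Z(\gamma).\qedhere$$
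\end{proof}

\begin{proposition}\label{prop:loglip}
For every nonzero measured lamination $\nu$, the function $\log\|\nabla l_\nu\|$ is Lipschitz on $(\T(S),d_\T)$ with an absolute constant.
\end{proposition}
\begin{proof}
By continuity we may take $\nu=\gamma$. We move along a unit speed \Teich geodesic and estimate the rate of change of each term in Riera's formula for $\|\nabla l_\gamma\|^2$. By Wolpert's inequality~\cite{W79}, $|\dot l_\gamma|\le2l_\gamma$.

The endpoints of two lifts $\ell,\ell'$ at distance $D$ have cross ratio $-\zeta$, where $\zeta=\sinh^2(D/2)$. A $K$-quasiconformal map moves a cross ratio by at most $\log K$ in the hyperbolic metric of $\mathbb C\setminus\{0,1\}$, and the density of this metric at $-\zeta$ is comparable to $1/(\zeta(1+|\log\zeta|))$, see~\cite{A1,A2}. Hence $|\dot\zeta|\prec\zeta(1+|\log\zeta|)$. The corresponding term is $R=(1+2\zeta)\log(1+1/\zeta)-2$, which satisfies $|\zeta\,dR/d\zeta|\prec(1+\zeta)^{-2}$. Therefore
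$$|\dot R|\prec(1+|\log\zeta|)\,e^{-2D}\prec\int_{\tilde Z}G(d(z,\ell))\,G(d(z,\ell'))\,dA(z).$$
For the second inequality, if $D\ge1$ we integrate over the $1$-neighborhood of the common perpendicular. If $D\le1$ we integrate over the $1$-neighborhood of the part of $\ell$ within distance $2$ of $\ell'$, which has length comparable to $1+\log(1/D)$.

Now unfold $\pi^2\|w_\gamma\|_2^2$. It is the sum of the integrals above over all orbits of pairs, together with a diagonal term comparable to $l_\gamma$. So the derivative of $\|\nabla l_\gamma\|^2$ has absolute value $\prec\|w_\gamma\|_2^2\prec\|\nabla l_\gamma\|^2$.
\end{proof}

\section{The equation for a minimum}\label{sec:minimum}

Let $X=\L(\mu)$ and $w=w_\mu$. Identify $\tilde X$ with the unit disk, so that a chosen point $o$ is the origin, and use the angle $\xi$ as a coordinate on the circle. We call a function \emph{affine} if it is a linear combination of $1,\cos\xi,\sin\xi$. The affine functions $A$ are those for which $A\,\partial_\xi$ is an infinitesimal M\"obius transformation.

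For an arc $I=(p,q)$ with midpoint $m$ and length $2\theta<2\pi$, set
$$f_I(\xi)=\frac{\cos(\xi-m)-\cos\theta}{\sin\theta}=\frac{2\sin\frac{\xi-p}2\,\sin\frac{q-\xi}2}{\sin\theta}\qquad(\xi\in I),$$
and $f_I=0$ elsewhere. On $I$, the field $f_I\partial_\xi$ generates unit speed translation along the geodesic from $p$ to $q$. Hence for every M\"obius transformation $h$ of the disk,
\begin{equation}\label{eq:covariant}
f_{hI}(h\xi)=h'(\xi)f_I(\xi).
\end{equation}

To each leaf $\ell$ assign the smaller arc $I=I_\ell$ which it bounds, making a measurable choice for diameters. Then $0\le f_I\le\theta$ and $|f_I'|\le1$. By~\eqref{eq:converge}, the function
$$u(\xi)=\int f_I(\xi)\,d\mu(\ell)$$
is continuous.

\begin{lemma}\label{lem:affine}
The function $u$ is affine. More precisely,
$$u(\xi)=w(o)\big(1-\kappa\cos(\xi-\xi_0)\big)$$
for some $\xi_0$ and some $0\le\kappa\le1$. It remains affine if $I_\ell$ is replaced by the complementary arc for a set of leaves all of which meet some compact set.
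\end{lemma}
\begin{proof}
We have the identity
$$\frac{(e^{ip}-e^{iq})^2}{(z-e^{ip})^2(z-e^{iq})^2}=-6\int\frac{f_I(\xi)e^{2i\xi}}{(e^{i\xi}-z)^4}\,d\xi .$$
Indeed, both sides equal $-4e^{-2im}\sin^2\theta$ at $z=0$, and by~\eqref{eq:covariant} both transform as quadratic differentials under M\"obius transformations of the disk. Integrate over $\mu$. Since $\Theta_\mu\equiv0$, expanding in powers of $z$ shows that $\int ue^{-ik\xi}d\xi=0$ for all $k\ge2$. As $u$ is real, it is affine. Its mean is $w(o)$ because $\int f_I\,d\xi=2(1-\theta\cot\theta)$, and $\kappa\le1$ because $u\ge0$. Finally, replacing $I$ by its complement changes $f_I$ by an affine function.
\end{proof}

\begin{lemma}\label{lem:geodesic}
Let $g$ be a complete geodesic in $\tilde X$.
\begin{itemize}
\item[(i)] If $z\in g$, then $w(z)\le\int_{\ell\text{ crosses }g}\theta_z(\ell)\,d\mu(\ell)$.
\item[(ii)] If $[z_1,z_2]\subset g$, then
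$$\int_{[z_1,z_2]}w\le\mu\{\ell\text{ crossing }[z_1,z_2]\}+w(z_1)+w(z_2).$$
\end{itemize}
\end{lemma}
\begin{proof}
Parametrize $g$ by arc length and take $o=g(r)$. The endpoints of $g$ are antipodal points $\xi,\xi+\pi$, so $2w(o)=u(\xi)+u(\xi+\pi)$. A leaf contributes to the right side exactly when it crosses $g$, and then it contributes to just one of the two terms. Since $f_I\le\theta$, this proves (i).

Suppose that $\ell$ crosses $g$ at $g(r_\ell)$ at an angle $\phi_\ell$. Its contribution is $\sin\phi_\ell$ if $r=r_\ell$, and so by~\eqref{eq:covariant} it is $e^{-|r-r_\ell|}\sin\phi_\ell$ in general. Thus
$$w(g(r))=\frac12\int_{\ell\text{ crosses }g}e^{-|r-r_\ell|}\sin\phi_\ell\,d\mu(\ell).$$
Integrate this over $[z_1,z_2]$. A leaf crossing the segment contributes at most $1$. Any other leaf contributes at most what it contributes to the value of $w$ at the nearer endpoint. This proves (ii).
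\end{proof}

\section{Comparing two minima}\label{sec:compare}

In this section $e^{-s}\mu\le\mu'\le e^s\mu$, $X=\L(\mu)$ and $Y=\L(\mu')$. Write $w_X$ for the function $w_\mu$ on $\tilde X$, and $w_Y$ for the function $w_{\mu'}$ on $\tilde Y$. For $x\in\tilde X$ and $y\in\tilde Y$, write $x\sim y$ if
$$|\lambda_x(J)-\lambda_y(J)|\le7/8\quad\text{for every arc $J$ at infinity}.$$
This relation is closed and $\pi_1(S)$-invariant. The situation is symmetric in $X$ and $Y$, so the next two lemmas also hold with their roles exchanged.

\begin{lemma}\label{lem:pointwise}
If $x\sim y$, then $w_Y(y)\prec e^sw_X(x)$.
\end{lemma}
\begin{proof}
Choose $\xi,\eta$ independently at random with law $\lambda_x$, and let $g$ be the geodesic joining them. Given $\xi$, the arc which is centered at $\xi$ as seen from $y$ and has $\lambda_y$-measure $1/16$ has $\lambda_x$-measure at most $15/16$. So with probability at least $1/16$ we have $\theta_y(g)\ge\pi/32$. In this event $d(y,g)\prec1$. Applying Lemma~\ref{lem:geodesic}(i) at the point of $g$ nearest to $y$, and using~\eqref{eq:visual} and~\eqref{eq:harnack}, we get
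$$w_Y(y)\prec\int_{\ell\text{ crosses }g}\theta_y(\ell)\,d\mu'(\ell).$$
A fixed leaf $\ell$ crosses $g$ with probability at most $2\theta_x(\ell)/\pi$. Taking expectations,
$$w_Y(y)\prec\int\theta_x\theta_y\,d\mu'\le\Big(e^s\!\int\theta_x^2\,d\mu\Big)^{1/2}\Big(\int\theta_y^2\,d\mu'\Big)^{1/2}\prec\sqrt{e^sw_X(x)\,w_Y(y)} .$$
As $0<w_Y(y)<\infty$, the lemma follows.
\end{proof}

The set of points $y$ related to a given $x$ may be very large. Nevertheless, the same bound holds for the integral over this set.

\begin{lemma}\label{lem:integral}
For every $x\in\tilde X$,
$$\int_{\{y\,:\,x\sim y\}}w_Y(y)\,dA(y)\prec e^sw_X(x).$$
\end{lemma}
\begin{proof}
Divide the circle into $16$ arcs of equal $\lambda_x$-measure. If $x\sim y$, one of these arcs has $\lambda_y$-measure at least $1/16$, and none has $\lambda_y$-measure more than $15/16$. So one of the $16$ geodesics $g$ spanning the arcs has $\theta_y(g)\ge\pi/16$. Equivalently $d(y,g)\le R_0$, where $\sinh R_0=\cot(\pi/16)$. It is therefore enough to fix $g$ and bound the integral over $P=\{y:x\sim y,\ d(y,g)\le R_0\}$.

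Take $y_1,y_2\in P$, with nearest points $z_1,z_2$ on $g$. We claim that each leaf $\ell$ crossing $[z_1,z_2]$ satisfies
\begin{equation}\label{eq:three}
\max\{\theta_x(\ell),\theta_{y_1}(\ell),\theta_{y_2}(\ell)\}\ge\pi/16 .
\end{equation}
This is clear if $\ell$ meets $[y_1,z_1]$ or $[y_2,z_2]$. Otherwise $\ell$ separates $y_1$ from $y_2$. Let $J_j$ be the arc bounded by $\ell$ on the side of $y_j$. Then $\lambda_{y_j}(J_j)=1-\theta_{y_j}(\ell)/\pi$, so $\lambda_x(J_j)\ge1/8-\theta_{y_j}(\ell)/\pi$. Since $\theta_x(\ell)/\pi=\min_j\lambda_x(J_j)$, the claim follows.

By~\eqref{eq:three} and Lemma~\ref{lem:pointwise}, the $\mu'$-measure of these leaves is
$$\prec\int(\theta_x^2+\theta_{y_1}^2+\theta_{y_2}^2)\,d\mu'\prec e^sw_X(x).$$
Also $w_Y(z_j)\prec w_Y(y_j)\prec e^sw_X(x)$. Lemma~\ref{lem:geodesic}(ii) now gives $\int_{[z_1,z_2]}w_Y\prec e^sw_X(x)$. Since $y_1,y_2$ were arbitrary, the same bound holds for the smallest interval of $g$ containing the projection of $P$. We conclude by integrating in Fermi coordinates about $g$, using~\eqref{eq:harnack}.
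\end{proof}

\begin{lemma}\label{lem:related}
Suppose that $y\in\tilde Y$ lies within $1/8$ of a geodesic $\ell$. Then there is a point $x_0\in\tilde X$ on $\ell$ such that $x\sim y$ whenever $d(x,x_0)\le1/8$.
\end{lemma}
\begin{proof}
Let $y_0\in\ell$ be the point nearest to $y$, and let $\xi$ be an endpoint of the perpendicular to $\ell$ at $y_0$. Let $x_0$ be the foot of the perpendicular from $\xi$ to $\ell$ in $\tilde X$. The point $\xi$ and the endpoints of $\ell$ cut the circle into three arcs, to which $\lambda_{x_0}$ and $\lambda_{y_0}$ give the same measures $1/4,1/4,1/2$. Any arc $J$ contains, or is disjoint from, the interior of one of the three. Hence $|\lambda_{x_0}(J)-\lambda_{y_0}(J)|\le3/4$. The lemma follows from~\eqref{eq:visual}, since $3/4+1/(4\pi)<7/8$.
\end{proof}

\begin{proposition}\label{prop:coarse}
We have $d_\T(X,Y)\le s+C$ for an absolute constant $C$.
\end{proposition}
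\begin{proof}
Let $\gamma$ be a simple closed curve, and consider the function $w_\gamma$ on $\tilde X$. For $y\in\tilde Y$, let $n(y)$ be the number of lifts of $\gamma$ within distance $1/8$ of $y$. By Lemma~\ref{lem:related},
$$n(y)\prec\int_{\{x\,:\,x\sim y\}}w_\gamma(x)\,dA(x).$$
We now apply Schur's test with weights $w_X$ and $w_Y$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:integral} with $X$ and $Y$ exchanged,
$$n(y)^2\prec e^sw_Y(y)\int_{\{x\,:\,x\sim y\}}\frac{w_\gamma(x)^2}{w_X(x)}\,dA(x).$$
Integrate over $Y$. The double integral is over the quotient of $\{x\sim y\}\subset\tilde X\times\tilde Y$ by $\pi_1(S)$, so we may change the order of integration and use Lemma~\ref{lem:integral} again:
$$\int_Yn^2\,dA\prec e^s\int_X\frac{w_\gamma(x)^2}{w_X(x)}\Big(\int_{\{y\,:\,x\sim y\}}w_Y\,dA\Big)dA(x)\prec e^{2s}\int_Xw_\gamma^2\,dA .$$
By Lemma~\ref{lem:bump}, $\Ext_Y(\gamma)\le16\int_Yn^2\,dA$. By Proposition~\ref{prop:ext}, $\int_Xw_\gamma^2\,dA\prec\Ext_X(\gamma)$. Thus $\Ext_Y(\gamma)\prec e^{2s}\Ext_X(\gamma)$, and we conclude by~\eqref{eq:kerckhoff}.
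\end{proof}

\section{The speed of a minimum}\label{sec:speed}

\begin{proposition}\label{prop:speed}
Suppose that $\mu_t=\mu+t\dot\mu$ is a filling sum of laminations for $t$ near $0$, and that $|\dot\mu|\le\mu$. Then the path $X_t=\L(\mu_t)$ is smooth, and its velocity at $t=0$ has \Teich norm $\prec1$.
\end{proposition}

Smoothness follows from the implicit function theorem, since the Hessian of length is positive definite. Let $\beta$ be the harmonic Beltrami differential on $X=X_0$ which represents the velocity, and let $w=w_\mu$. We shall prove that for every $o\in\tilde X$,
\begin{equation}\label{eq:goal}
|\beta(o)|\prec\Lambda(o):=1+\frac1{w(o)}\int\log\frac1{\cos\theta_o(\ell)}\,d\mu(\ell).
\end{equation}
This is sufficient. Indeed $\cos\theta_o(\ell)=\tanh d(o,\ell)$, and the integral of $\log\coth d(\cdot,\ell)$ over a unit ball $B(z,1)$ is $\prec e^{-2d(z,\ell)}$. So $\int_{B(z,1)}\Lambda\,dA\prec1$ by~\eqref{eq:harnack}. The mean value inequality $|\beta(z)|\prec\int_{B(z,1)}|\beta|\,dA$ then gives $\|\beta\|_\infty\prec1$, and $\|\beta\|_\infty$ bounds the \Teich norm.

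Fix $o$ with $\Lambda(o)<\infty$, so that $\theta<\pi/2$ for almost every leaf. We use the notation of Section~\ref{sec:minimum}, and primes now denote derivatives in $\xi$.

\subsection*{The linearized equation}
For small $t$, represent $X_t$ by a harmonic Beltrami differential on $X$. Let $h_t$ be the corresponding quasiconformal homeomorphism of the disk which fixes three given boundary points. By the Ahlfors--Bers theory~\cite{AB,A1}, the boundary values $h_t(\xi)$ are continuously differentiable in $t$, and $\partial_th_t$ is H\"older in $\xi$ with exponent $3/4$, uniformly for small $t$. Let $v(\xi)=\partial_th_t(\xi)|_{t=0}$, in the angular coordinate.

The vector field $\partial_th_t|_{t=0}$ on the disk has $\bar\partial$-derivative $\beta$ and boundary values $ie^{i\xi}v$. Also $\beta=(1-|z|^2)^2\bar\varphi$ with $\varphi$ holomorphic, so its Euclidean integral over the disk is $\pi\beta(o)/3$. By Stokes' theorem,
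\begin{equation}\label{eq:beta}
|\beta(o)|=\frac3{2\pi}\Big|\int ve^{2i\xi}\,d\xi\Big| .
\end{equation}

For small $t$, the arc $h_tI_\ell$ is the smaller of the two except possibly for leaves meeting a fixed compact set. By Lemma~\ref{lem:affine} there are thus affine functions $u_t$ with
\begin{equation}\label{eq:ut}
\int f_{h_tI}(h_t\xi)\,d\mu_t=u_t(h_t\xi).
\end{equation}
For $\xi\in I=(p,q)$, set
$$E_p(\xi)=\frac{\sin^2\frac{q-\xi}2}{\sin^2\theta},\qquad E_q(\xi)=\frac{\sin^2\frac{\xi-p}2}{\sin^2\theta}.$$
The derivative of $f_{h_tI}(h_t\xi)$ at $t=0$ is
$$T_Iv=E_p\,(v-v(p))+E_q\,(v(q)-v)$$
on $I$, and zero elsewhere. The same computation shows that the derivative is $O(\theta^{3/4})$ for all small $t$. By~\eqref{eq:converge} we may therefore differentiate~\eqref{eq:ut} under the integral sign. Evaluating at three points shows that the coefficients of $u_t$ are differentiable, and we obtain
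\begin{equation}\label{eq:linear}
\int T_Iv\,d\mu+\int f_I\,d\dot\mu=\dot u+u'v,\qquad\dot u\text{ affine}.
\end{equation}

If $A$ is affine, then $T_IA=A'f_I$ by~\eqref{eq:covariant}, and $A'u-u'A$ is affine. So we may subtract any affine function from $v$, at the cost of changing $\dot u$ in~\eqref{eq:linear}. This does not affect~\eqref{eq:beta}.

\subsection*{The energy identity}
Let $\ep>0$ and $U=u+\ep$. Normalize $v$ to be orthogonal to the affine functions in $L^2(d\xi/U)$, and put $V=v/U$. Then $\int VA\,d\xi=0$ for every affine $A$. By Lemma~\ref{lem:affine},
\begin{equation}\label{eq:ulower}
u(\xi)\ge w(o)\sin^2\tfrac{\xi-\xi_0}2 .
\end{equation}
Writing $v_0$ for the field before normalization, we deduce from its H\"older continuity that
\begin{equation}\label{eq:N}
\int UV^2\,d\xi\le N:=\int\frac{(v_0-v_0(\xi_0))^2}{u}\,d\xi<\infty .
\end{equation}
Note that $N$ does not depend on $\ep$.

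Substituting $v=UV$ and using $T_IU=u'f_I$, we find that $T_Iv=F_I+Vu'f_I$, where
$$F_I=U(p)E_p\,(V-V(p))+U(q)E_q\,(V(q)-V)$$
on $I$ and $F_I=0$ elsewhere. Thus~\eqref{eq:linear} becomes
\begin{equation}\label{eq:linearV}
\int F_I\,d\mu+\int f_I\,d\dot\mu=\dot u+\ep u'V .
\end{equation}

We shall integrate this against $dV$. As $V$ is only H\"older, we use Young's integral~\cite{Y}. This is a continuous bilinear form $\int H\,dV$ on $C^{2/3}\times C^{2/3}$. If $H$ vanishes at an endpoint of $I$, then $|\int_IH\,dV|\prec[H][V]\,\theta^{4/3}$, where $[\cdot]$ is the $C^{2/3}$ seminorm. Since $V\in C^{3/4}$ is a $C^{2/3}$ limit of smooth functions, the usual rules of calculus apply. Moreover, if $H_I$ vanishes outside $I$, $[H_I]=O(1)$, and $H=\int H_I\,d\mu$ belongs to $C^{2/3}$, then
\begin{equation}\label{eq:fubini}
\int H\,dV=\int\Big(\int_IH_I\,dV\Big)d\mu .
\end{equation}
For smooth $V$ this is Fubini's theorem, and both sides are continuous in $V\in C^{2/3}$ by~\eqref{eq:converge}. The condition $[H_I]=O(1)$ holds for $F_I$, and for $f_I$ times a fixed Lipschitz function.

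Because $E_p(q)=E_q(p)=0$, integration by parts gives
$$Q_I:=\int_IF_I\,dV=\frac12\int_I\Big(U(p)\,(-E_p')\,(V-V(p))^2+U(q)\,E_q'\,(V-V(q))^2\Big)d\xi .$$
Here
$$-E_p'=\frac{\sin(q-\xi)}{2\sin^2\theta},\qquad E_q'=\frac{\sin(\xi-p)}{2\sin^2\theta}.$$
Both are nonnegative, because $I$ has length at most $\pi$. So $Q=\int Q_I\,d\mu$ is finite and nonnegative.

Now integrate~\eqref{eq:linearV} against $dV$. By the normalization, $\int\dot u\,dV=-\int\dot u'V\,d\xi=0$. Since $-u''=u-w(o)\le U$, we also have $\int u'V\,dV=-\frac12\int u''V^2d\xi\le N/2$. Therefore
\begin{equation}\label{eq:energy}
Q\le\frac{\ep N}2+\int\Big|\int_If_I\,dV\Big|\,d\mu .
\end{equation}

\begin{lemma}\label{lem:leaf}
If $\psi$ is a Lipschitz function on the circle with $|\psi|,|\psi'|\prec1$, then
$$\int\Big|\int_If_I\psi\,dV\Big|\,d\mu\prec\sqrt{Q\,\Lambda(o)} .$$
\end{lemma}
\begin{proof}
Fix $I$, and assume by symmetry that $U(p)\le U(q)$. Put
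$$\omega=U(p)(-E_p')+U(q)E_q',\qquad M=U(p)+U(q).$$
We have $\int_I(-E_p')\,d\xi=1$ and $\int_I\min\{-E_p',E_q'\}\,d\xi=2E_q(m)\ge\frac12$. Integrating the inequality
$$(V(p)-V(q))^2\le2(V-V(p))^2+2(V-V(q))^2$$
against this minimum gives $U(p)(V(p)-V(q))^2\le8Q_I$. It follows that $\int_I\omega\,(V-V(q))^2d\xi\le20Q_I$. Hence
$$\Big|\int_If_I\psi\,dV\Big|=\Big|\int_I(f_I\psi)'\,(V-V(q))\,d\xi\Big|\prec\sqrt{Q_IB_I},\qquad B_I=\int_I\frac{d\xi}\omega .$$
By the Cauchy--Schwarz inequality it remains to show that $\int B_I\,d\mu\prec\Lambda(o)$. As $\int u/U\,d\xi\le2\pi$, this will follow from
\begin{equation}\label{eq:B}
B_I\prec\int_I\frac{f_I}U\,d\xi+\frac1{w(o)}\log\frac1{\cos\theta}.
\end{equation}

The function $\omega$ is concave on $I$, with
$$\omega(p)=U(p)\cot\theta,\qquad\omega(m)=\frac M{2\sin\theta},\qquad\omega(q)=U(q)\cot\theta .$$
On each half of $I$ we bound it below by linear interpolation, and use $\int_0^1\frac{dr}{r+(1-r)k}\le1+\log\frac1k$ for $0<k\le1$. Since $M/U(p)\ge2$, the result is
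$$B_I\prec\frac{\theta^2}M\Big(\log\frac M{U(p)}+\log\frac1{\cos\theta}\Big).$$
By Lemma~\ref{lem:affine}, $M\ge2w(o)(1-\cos\theta)$. So $\theta^2/M\prec1/w(o)$, which deals with the second term.

For the first term, note that $U$ is a positive definite quadratic form in $e(\xi)=(\cos\frac\xi2,\sin\frac\xi2)$, and that $e(\xi)=\sqrt{E_p}\,e(p)+\sqrt{E_q}\,e(q)$ on $I$. Thus $U\le2E_pU(p)+2E_qU(q)$. At $\xi=p+r\theta$ with $0\le r\le1$, we have $E_p\le1$, $E_q\le r^2$ and $f_I\ge r\theta/\pi$. Therefore
$$\int_I\frac{f_I}U\,d\xi\ge\frac{\theta^2}{2\pi}\int_0^1\frac{r\,dr}{U(p)+r^2M}\ge\frac{\theta^2}{4\pi M}\log\frac M{U(p)} .$$
This proves~\eqref{eq:B}.
\end{proof}

\subsection*{Proof of Equation~\eqref{eq:goal}}
By~\eqref{eq:energy} and Lemma~\ref{lem:leaf} with $\psi=1$,
$$Q\prec\Lambda(o)+\ep N .$$
Now take
$$\psi(\xi)=\frac1{U(\xi)}\int_{\xi_0}^\xi U(\eta)e^{2i\eta}\,d\eta ,$$
which is periodic because $U$ is affine. For $|\xi-\xi_0|\le\pi$, the function $U$ is nondecreasing in $|\xi-\xi_0|$, so $|\psi|\le|\xi-\xi_0|$. By~\eqref{eq:ulower}, $|U'/U|\le\pi^2/|\xi-\xi_0|$. Hence $|\psi'|=|e^{2i\xi}-\psi U'/U|\le1+\pi^2$. Using~\eqref{eq:fubini},
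$$\int ve^{2i\xi}\,d\xi=\int V(U\psi)'\,d\xi=-\int\Big(\int_If_I\psi\,dV\Big)d\mu+\ep\int V\psi'\,d\xi .$$
The first term on the right has absolute value $\prec\sqrt{Q\Lambda(o)}$ by Lemma~\ref{lem:leaf}. The second has absolute value $\prec\sqrt{\ep N}$ by~\eqref{eq:N}, since $\ep\le U$. Letting $\ep\to0$ and using~\eqref{eq:beta}, we obtain~\eqref{eq:goal}. This completes the proof of Proposition~\ref{prop:speed}.\qed

\section{The Main Theorem}\label{sec:main}

\subsection*{Upper bounds}
We first prove Theorem~\ref{thm:B}. The bound $s+C$ is Proposition~\ref{prop:coarse}, and when $s\ge1$ it implies the bound $cs$ for any $c\ge1+C$. Suppose that $0<s\le1$, and let $\mu_t=(1-t)\mu+t\mu'$ for $0\le t\le1$. Then $|\mu'-\mu|\le(e^s-1)\mu_t$. Proposition~\ref{prop:speed}, applied after an affine change of parameter, shows that the path $\L(\mu_t)$ has speed $\prec e^s-1\prec s$. This proves Theorem~\ref{thm:B}.

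The upper bounds in Theorem~\ref{thm:A} are the case $\mu=e^a\np+e^{-a}\nm$, $\mu'=e^b\np+e^{-b}\nm$ and $s=b-a$.

\subsection*{Lower bounds}
Write $\nu_t^\pm=e^{\pm t}\nu^\pm$ and $\iota=i(\np,\nm)=i(\nu_t^+,\nu_t^-)>0$. At $\L_t$ we have
\begin{equation}\label{eq:opposite}
\nabla l_{\nu_t^+}=-\nabla l_{\nu_t^-}.
\end{equation}
By~\eqref{eq:cross}, each of these vectors has squared norm at most $4\iota/\pi$. Hence by~\eqref{eq:extgrad},
$$\Ext_{\L_t}(\nu_t^\pm)\le k\iota,\qquad k=\frac\pi{(\pi-2)^2}=2.41\ldots<e .$$
By~\eqref{eq:duality} the product of these two extremal lengths is at least $\iota^2$, so each is at least $\iota/k$. Therefore
$$\frac{\Ext_{\L_a}(\np)}{\Ext_{\L_b}(\np)}\ge\frac{e^{-2a}\iota/k}{e^{-2b}k\iota}=\frac{e^{2(b-a)}}{k^2}.$$
Kerckhoff's formula~\eqref{eq:kerckhoff} gives $d_\T(\L_a,\L_b)\ge b-a-\log k>b-a-1$.

Finally, by Proposition~\ref{prop:loglip} the function $\log\|\nabla l_\nm\|-\log\|\nabla l_\np\|$ is Lipschitz on $\T(S)$ with an absolute constant. By~\eqref{eq:opposite} its value at $\L_t$ is exactly $2t$. Thus $b-a\prec d_\T(\L_a,\L_b)$, and Theorem~\ref{thm:A} is proved.\qed

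\subsection*{The additive error cannot be removed}
Let $\np=\alpha$ and $\nm=\delta$ be simple closed curves which meet once on a once-punctured torus. There is an orientation reversing involution preserving both curves, and by uniqueness it fixes $\L_t$. So $\L_t$ is a rectangular torus, and
$$\Ext(\alpha)\Ext(\delta)=1,\qquad\sinh(l_\alpha/2)\sinh(l_\delta/2)=1 ,$$
see~\cite{BB} for the second relation. Minimizing $e^tl_\alpha+e^{-t}l_\delta$ subject to this relation gives $\sinh(l_\alpha/2)=e^{-2t}$.

The ratio of the extremal length of a curve to its hyperbolic length tends to $1/\pi$ as the curve is pinched~\cite{Ma}. Hence as $t\to\infty$,
$$\Ext_{\L_t}(\alpha)=\Ext_{\L_{-t}}(\delta)=\Big(\frac2\pi+o(1)\Big)e^{-2t}.$$
The \Teich distance between two such rectangular tori is half the logarithm of the ratio of their moduli. Thus
$$d_\T(\L_{-t},\L_t)=2t+\log\frac\pi2+o(1),$$
and the constant $C$ in~\eqref{eq:A1} is at least $\log(\pi/2)$.

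\end{document}
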